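# Symmetry breaking in Caffarelli–Kohn–Nirenberg inequalities by an approximate translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary, self-contained proof of the symmetry breaking theorem of Bonforte, Dolbeault, Muratori and Nazaret, in its full range of parameters. We deform the radial optimizer by an explicit substitute for a translation. To second order, this leaves both Lebesgue norms unchanged, and it lowers the gradient norm exactly beyond the Felli–Schneider curve. No Euler–Lagrange equation, linearized operator, spectral theory or special function is used.

## 1. The theorem

Write $\|w\|_{q,\gamma}=\big(\int_{\mathbb R^d}|w|^q|x|^{-\gamma}dx\big)^{1/q}$. Assume

$$
d\ge2,\qquad \gamma<d,\qquad \gamma-2<\beta<\tfrac{d-2}{d}\gamma,\qquad 1<p\le p_\star:=\frac{d-\gamma}{d-2-\beta}. \tag{1}
$$

The Caffarelli–Kohn–Nirenberg inequality [3] says that the quotient

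$$
Q(w)=\frac{\|w\|_{2p,\gamma}}{\|\nabla w\|_{2,\beta}^{\vartheta}\,\|w\|_{p+1,\gamma}^{1-\vartheta}},
\qquad
\vartheta=\frac{(d-\gamma)(p-1)}{p\,\big(d+2+\beta-2\gamma-p(d-2-\beta)\big)},
$$

is bounded. Call $w\not\equiv0$ *admissible* if it is smooth on $\mathbb R^d$, tends to $0$ at infinity, and makes the denominator finite. As in [2], let $\mathsf C$ be the supremum of $Q$ over admissible functions, and $\mathsf C^\star$ the supremum over radial admissible functions.

**Theorem** (Bonforte, Dolbeault, Muratori and Nazaret [2, Theorem 2]). *Assume (1). If*

$$
\gamma<0\quad\text{and}\quad \beta>\beta_{\rm FS}(\gamma):=d-2-\sqrt{(d-\gamma)^2-4(d-1)},
$$

*then $\mathsf C>\mathsf C^\star$.*

### Previous work

For $p=p_\star$, symmetry breaking was found by Catrina and Wang [5], and the curve $\beta_{\rm FS}$ by Felli and Schneider [11]. The theorem is sharp: symmetry holds in the rest of the range (1), by Dolbeault, Esteban and Loss [8] for $p=p_\star$, and by Dolbeault, Esteban, Loss and Muratori [9] for $p<p_\star$.

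The paper [2] gives two proofs, one through a fast diffusion flow and one variational. The shortest proof I know of is the condensed variational one in [9, Section 2]. Starting from the radial optimizer, it has three steps:

1. Use that the optimizer is a critical point, and compute the Hessian of $\log Q$ there.
2. Transform the Hessian into a Hardy–Poincaré form.
3. Insert a nonradial eigenfunction of that form, and compare its eigenvalue with a threshold.

For the underlying computations and the spectral result, [9] refers to [2].

For critical inequalities with an $L^q$ gradient norm, Caldiroli and Musina [4] avoid the eigenvalue problem by evaluating the Hessian on explicit test functions. The recent solution of the symmetry problem for those inequalities by Fan, Li and Zhang [10] relies on [4] for symmetry breaking. These results concern $\vartheta=1$.

### What is new

The theorem is not new; the proof is. With $\alpha$ and $n$ as in (2) below, we use the competitor

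$$
w_\varepsilon(x)=\Big(1+|x|^{2\alpha}+2\sqrt d\,\varepsilon\,|x|^{\alpha-1}x_1+n\varepsilon^2\Big)^{-1/(p-1)} .
$$

Without weights, $\alpha=1$ and $n=d$, and $w_\varepsilon$ is a translate of $w_0$. With weights, the term $n\varepsilon^2$ still keeps both Lebesgue norms constant to second order. The three steps above are then replaced by one exact derivative, (6), and one pointwise identity, (7). Neither involves $p$, which explains why the threshold does not depend on $p$.

Several ingredients are borrowed.

- The change of variables in Section 2 is that of [8, 2].
- For $p=p_\star$, the tangent to our curve at $\varepsilon=0$ is the unstable direction of [11]; see [4, Section 2]. The simplification comes from following the curve instead of its tangent line.
- Keeping volumes fixed during a deformation is classical in isoperimetric problems. For power weights it leads to the same threshold; see [1, Theorem 4.1] and [10, Section 2].
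- Like the earlier proofs, ours needs the known fact that $w_0$ is optimal among radial functions. This is the inequality of Del Pino and Dolbeault [7] in a non-integer dimension. Section 4 proves it by the transport method of Cordero-Erausquin, Nazaret and Villani [6], which was adapted to power weights by Nguyen [12]. On a half-line the method needs only calculus.

No result from the references is assumed below.

## 2. Notation

Set

$$
\alpha=\frac{2+\beta-\gamma}{2}>0,\qquad n=\frac{d-\gamma}{\alpha},\qquad \delta=\frac{2p}{p-1},\qquad \kappa=n-1-\frac{d-1}{\alpha^2}. \tag{2}
$$

By (1), $\alpha(n-2)=d-2-\beta>0$, so $n>2$. The condition $p\le p_\star=n/(n-2)$ means $\delta\ge n$. The definition of $\vartheta$ becomes

$$
\frac1\vartheta=\frac{p\,\big(2(p+1)-n(p-1)\big)}{n(p-1)}=1+(p+1)\Big(\frac\delta n-1\Big). \tag{3}
$$

Since $4(n-1)=n^2-(n-2)^2$, we have

$$
4\alpha^2\kappa=(d-\gamma)^2-4(d-1)-(d-2-\beta)^2 .
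$$

As $d-2-\beta>0$, **the hypothesis $\beta>\beta_{\rm FS}(\gamma)$ says that $\kappa>0$.**

We use the coordinates $s=|x|^\alpha$ and $\omega=x/|x|$. Let $\sigma$ be the uniform probability measure on $\mathbb S^{d-1}$, and put

$$
d\mu=s^{n-1}\,ds\,d\sigma(\omega),\qquad |Dw|^2=(\partial_sw)^2+\frac{|\nabla_\omega w|^2}{\alpha^2s^2}.
$$

Then $|x|^{-\gamma}dx=\alpha^{-1}|\mathbb S^{d-1}|\,d\mu$ and $|x|^{\gamma-\beta}|\nabla w|^2=\alpha^2|Dw|^2$. Hence, with a constant $c>0$ independent of $w$,

$$
Q(w)=c\,\frac{M(w)^{1/(2p)}}{E(w)^{\vartheta/2}\,N(w)^{(1-\vartheta)/(p+1)}}, \tag{4}
$$

where

$$
M(w)=\int|w|^{2p}d\mu,\qquad N(w)=\int|w|^{p+1}d\mu,\qquad E(w)=\int|Dw|^2d\mu .
$$

## 3. The approximate translation

Let $Y=\sqrt d\,\omega_1$. By symmetry, and because $|\nabla_\omega Y|^2=d-Y^2$,

$$
\int Y\,d\sigma=0,\qquad \int Y^2\,d\sigma=1,\qquad \int|\nabla_\omega Y|^2\,d\sigma=d-1. \tag{5}
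$$

For $|\varepsilon|<1/(2\sqrt d)$, define

$$
P_\varepsilon=1+s^2+2\varepsilon sY+n\varepsilon^2,\qquad w_\varepsilon=P_\varepsilon^{-1/(p-1)},\qquad I_k(\varepsilon)=\int P_\varepsilon^{-k}\,d\mu .
$$

**Lemma 1.** *If $\kappa>0$, then $Q(w_\varepsilon)>Q(w_0)$ for all small $\varepsilon\neq0$.*

*Proof.* Let $k>n/2$. Since $|2\varepsilon sY|\le s\le P_0/2$, we have $P_\varepsilon\ge P_0/2$. So $P_\varepsilon^{-k}$ and its first two $\varepsilon$-derivatives are bounded by a multiple of the integrable function $P_0^{-k}$, and we may differentiate under the integral. By (5), $I_k'(0)=0$ and

$$
I_k''(0)=\int_0^\infty\Big(\frac{4k(k+1)s^2}{(1+s^2)^{k+2}}-\frac{2kn}{(1+s^2)^{k+1}}\Big)s^{n-1}ds
=-2k\Big[\frac{s^n}{(1+s^2)^{k+1}}\Big]_0^\infty=0. \tag{6}
$$

Thus $I_k(\varepsilon)=I_k(0)+o(\varepsilon^2)$. Because $\delta-1\ge n-1>n/2$, this applies to both

$$
M(w_\varepsilon)=I_\delta(\varepsilon)\qquad\text{and}\qquad N(w_\varepsilon)=I_{\delta-1}(\varepsilon).
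$$

For the gradient term, put $Z=Y^2+\alpha^{-2}|\nabla_\omega Y|^2-n$. Then $\int Z\,d\sigma=-\kappa$ by (5), and

$$
\tfrac14|DP_\varepsilon|^2=(s+\varepsilon Y)^2+\varepsilon^2\alpha^{-2}|\nabla_\omega Y|^2=P_\varepsilon-1+\varepsilon^2Z. \tag{7}
$$

Since $(p-1)^2|Dw_\varepsilon|^2=P_\varepsilon^{-\delta}|DP_\varepsilon|^2$, it follows that

$$
\frac{(p-1)^2}{4}E(w_\varepsilon)=I_{\delta-1}(\varepsilon)-I_\delta(\varepsilon)+\varepsilon^2\int ZP_\varepsilon^{-\delta}\,d\mu .
$$

By dominated convergence, the last integral tends to $-\kappa M(w_0)$. Therefore

$$
E(w_\varepsilon)=E(w_0)-\frac{4\kappa M(w_0)}{(p-1)^2}\,\varepsilon^2+o(\varepsilon^2). \tag{8}
$$

So $E$ decreases at order $\varepsilon^2$, while $M$ and $N$ change by $o(\varepsilon^2)$. The claim follows from (4). ∎

## 4. The radial constant

**Lemma 2.** *Every radial admissible $w$ satisfies $Q(w)\le Q(w_0)$.*

*Proof.* Replacing $w$ by $(|w|-\eta)_+$ does not increase $E$ or $N$, and $M$ is recovered as $\eta\downarrow0$. So it suffices to treat a nonzero function $v=v(s)\ge0$ that is bounded, locally Lipschitz on $(0,\infty)$, and zero for large $s$. By homogeneity we may assume $M(v)=M(w_0)$.

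Let $(a,b)$ be the smallest open interval containing $\{s>0:v(s)>0\}$. Define $T:(a,b)\to(0,\infty)$ by

$$
\int_0^{T(s)}w_0(t)^{2p}\,t^{n-1}dt=\int_0^{s}v(t)^{2p}\,t^{n-1}dt .
$$

The map $T$ is $C^1$, nondecreasing and onto. Differentiating gives

$$
v^{2p}=w_0(T)^{2p}J,\qquad\text{where } J=T'\,(T/s)^{n-1}.
$$

Integrals involving $T$ or $J$ are taken over $a<s<b$. The substitution $t=T(s)$, for which $t^{n-1}dt=Js^{n-1}ds$, gives

$$
\int v^{2p}T^2\,d\mu=\int w_0^{2p}s^2\,d\mu=:S<\infty .
$$

Since $\frac{p+1}{2p}=1-\frac1\delta$ and $\delta\ge n$, the same substitution and Hölder's inequality give

$$
N(w_0)=\int v^{p+1}J^{1/\delta}d\mu\le N(v)^{1-n/\delta}\Big(\int v^{p+1}J^{1/n}d\mu\Big)^{n/\delta}. \tag{9}
$$

The weighted arithmetic–geometric mean inequality gives

$$
nJ^{1/n}\le T'+(n-1)T/s=s^{1-n}(s^{n-1}T)'.
$$

Hence

$$
n\int v^{p+1}J^{1/n}d\mu
\le\int_a^b v^{p+1}\,(s^{n-1}T)'\,ds
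\le(p+1)\int v^p|v'|\,T\,d\mu
\le(p+1)\sqrt{S\,E(v)}. \tag{10}
$$

The middle step uses $v(s)^{p+1}\le(p+1)\int_s^b v^p|v'|\,dt$ and Tonelli's theorem, so no boundary term needs to be estimated. The last step is the Cauchy–Schwarz inequality. Together, (9) and (10) give

$$
N(w_0)\le\Big(\frac{(p+1)\sqrt S}{n}\Big)^{n/\delta}E(v)^{n/(2\delta)}\,N(v)^{1-n/\delta}.
$$

Now run the same computation with $v=w_0$ on $(a,b)=(0,\infty)$. Then $T=s$, $J=1$ and $-w_0'=\frac{2}{p-1}\,s\,w_0^p$, so every inequality in (9) and (10) is an equality. Consequently

$$
E(w_0)^{n/(2\delta)}N(w_0)^{1-n/\delta}\le E(v)^{n/(2\delta)}N(v)^{1-n/\delta}.
$$

Raise this to the power $\vartheta\delta/n$. By (3), the exponents become $\vartheta/2$ and $(1-\vartheta)/(p+1)$. Since $M(v)=M(w_0)$, formula (4) gives $Q(v)\le Q(w_0)$. ∎

## 5. Proof of the theorem

By hypothesis $\kappa>0$. Lemmas 2 and 1 give, for a small $\varepsilon\ne0$,

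$$
\mathsf C^\star\le Q(w_0)<Q(w_\varepsilon).
$$

The function $w_\varepsilon$ is bounded, tends to $0$ at infinity, and is smooth away from the origin. Take a smooth radial function $\chi$ that vanishes near $0$ and equals $1$ for $|x|\ge1$, and put $\chi_\eta(x)=\chi(x/\eta)$. Then

$$
\|w_\varepsilon\nabla\chi_\eta\|_{2,\beta}^2=O(\eta^{d-2-\beta})\to0\qquad\text{as }\eta\downarrow0 .
$$

So $\chi_\eta w_\varepsilon$ is admissible, and by dominated convergence its three norms converge to those of $w_\varepsilon$. Hence $Q(w_\varepsilon)\le\mathsf C$, and therefore $\mathsf C^\star<\mathsf C$. ∎

## 6. Two by-products

**The size of the gain.** The cutoff argument with $\varepsilon=0$ shows that $\mathsf C^\star=Q(w_0)$. Directly from the definitions,

$$
E(w_0)=\frac{4S}{(p-1)^2},\qquad N(w_0)=M(w_0)+S.
$$

Equality in (10) reads $nN(w_0)=\frac{2(p+1)}{p-1}S$. With (3), this gives $M(w_0)/S=1/(p\vartheta)$. The derivation of (8) does not use the sign of $\kappa$, so throughout the range (1),

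$$
Q(w_\varepsilon)=\mathsf C^\star\Big(1+\frac{\varepsilon^2}{2p}\Big(n-1-\frac{d-1}{\alpha^2}\Big)+o(\varepsilon^2)\Big).
$$

**The boundary line.** The proof uses only $\alpha>0$, $2<n\le\delta$ and $\kappa>0$. It therefore also covers $d\ge3$, $\gamma<0$ and $\beta=\frac{d-2}{d}\gamma$, where $n=d$ and $\alpha=1-\gamma/d>1$. This case is mentioned without details in [2].
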